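\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,esint,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\title[Convergence rates in randomly perforated domains]{A short proof of the convergence rates for the Poisson problem in randomly perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
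\maketitle

{\bf Abstract.} We give a short proof of Giunti's estimate on the homogenization error for the Poisson problem in a domain of $\R^d$, $d\geq 3$, perforated by small balls. The centres come from $\Z^d$ or from a Poisson point process, and the rescaled radii are i.i.d.\ with a finite moment of order $d-2+\beta$. One argument covers both kinds of centres in every dimension, without logarithmic losses. It uses neither a mesoscopic covering nor any geometric information on the clusters of holes. With a different value of the cut-off parameter in the corrector, it also gives the faster rate $\eps^{\min\{1,\beta/(d-2)\}}$.

\section{Introduction}

This paper is about the speed of homogenization for the Dirichlet Laplacian in a domain with many small random holes. Let $D\subseteq\R^d$, $d\geq3$, be bounded and smooth. Let $\Phi$ be the lattice $\Z^d$, in which case we set $\lambda=1$, or a Poisson point process of intensity $\lambda>0$. The points $z\in\Phi$ carry i.i.d.\ marks $\rho_z$ with $\E[\rho^{d-2+\beta}]<+\infty$ for some $\beta>0$. For $\eps>0$ we put
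\begin{equation}\label{holes}
a_z:=\eps^{\frac d{d-2}}\rho_z,\qquad
H^\eps:=\bigcup_{z\in\Phi,\ \eps z\in D}\overline B_{a_z\wedge1}(\eps z),\qquad
D^\eps:=D\setminus H^\eps,
\end{equation}
and we compare the weak solutions of
\begin{align}
-\Delta u_\eps&=f\quad\text{in }D^\eps, & u_\eps&\in H^1_0(D^\eps),\label{P.eps}\\
-\Delta u+C_0u&=f\quad\text{in }D, & u&\in H^1_0(D).\label{P.hom}
\end{align}
Here $C_0$ is the mean capacity of the holes per unit volume:
\[
C_0:=c_d\,\lambda\,\E[\rho^{d-2}],\qquad c_d:=(d-2)\,\mathcal H^{d-1}(S^{d-1}).
\]
Giunti, H\"ofer and Vel\'azquez \cite{GHV} proved that $u_\eps\rightharpoonup u$ in $H^1_0(D)$ almost surely, even for $\beta=0$, although the holes may overlap and form clusters.

\medskip

Giunti \cite[Theorem 2.1]{G} made this convergence quantitative. For bounded $f$, lattice centres and an explicit corrector $W_\eps$, her estimate is
\begin{equation}\label{rate.G}
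\E\bigl[\|u_\eps-W_\eps u\|_{H^1_0(D)}^2\bigr]^{\frac12}\leq C
\begin{cases}
\eps^{\frac{d}{d^2-4}\beta}&\text{if }\beta\leq d-2,\\
\eps^{\frac d{d+2}}&\text{if }\beta>d-2.
\end{cases}
\end{equation}
For Poisson centres she obtained the same bound in dimension $d=3$, with an extra factor $|\log\eps|$. Her proof isolates the clusters by a geometric construction and averages the capacity over mesoscopic cubes. In the Poisson case these cubes must in addition be deformed in a random way.

We prove \eqref{rate.G}, for the same corrector, without any of these constructions. The two kinds of centres are treated together for all $d\geq3$, and no logarithm appears. No result of \cite{G} or \cite{GHV} is used. The analytic tools are the maximum principle, the $W^{2,p}$ estimate for the Laplacian, and the Sobolev, Poincar\'e and trace inequalities.

\medskip

The zero-order term in \eqref{P.hom} goes back to \cite{MK,PV,CM}. For periodic identical holes, Kacimi and Murat \cite{KM} showed that the corrected error is of order $\eps$. For independent centres and identical radii in $\R^3$, rates in $L^2$ and Gaussian fluctuations were established in \cite{FOT,HJ}. A short qualitative proof under separation assumptions on the balls is due to G\'erard-Varet \cite{GV}. The qualitative result of \cite{GHV} has been extended to nonlinear problems in \cite{SZZ} and to holes of general shape in \cite{S}. Quantitative results for the Navier--Stokes equations with i.i.d.\ centres are proved in \cite{HH}. The work closest to ours is \cite{G}, together with its periodic model \cite{KM}. Subsection \ref{sub.ideas} says which ideas come from these and other sources.

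\subsection*{Organization of the paper} Section \ref{s.main} contains the assumptions, the theorem and an outline of the argument. The theorem is proved in Section \ref{s.proof}. That proof uses two elementary inequalities, which are established in Section \ref{s.aux}.

\section{Setting and main results}\label{s.main}

Throughout, $d\geq3$ and $D\subseteq\R^d$ is a bounded smooth domain. We assume that
\begin{itemize}
\item[(i)] $\Phi=\Z^d$ and $\lambda=1$, or $\Phi$ is a Poisson point process of intensity $\lambda>0$;
\item[(ii)] given $\Phi$, the marks $\{\rho_z\}_{z\in\Phi}$ are independent copies of a positive random variable $\rho$ whose law does not depend on $\Phi$;
\item[(iii)] $\E[\rho^{d-2+\beta}]\leq1$ for some $\beta>0$.
\end{itemize}
These are the hypotheses of \cite{G}, except that $D$ need not be star-shaped and $\rho$ need not have a density. By Jensen's inequality, $\E[\rho^{p}]\leq1$ for $0\leq p\leq d-2+\beta$. In particular $C_0\leq c_d\lambda$.

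\subsection*{Notation} We write $\lesssim$ for an inequality that holds up to a constant depending only on $d$, $D$ and $\lambda$. Functions in $H^1_0$ of an open set are extended by zero to $\R^d$. The norm of $H^1_0(D)$ is $\|\nabla\cdot\|_{L^2}$. Its dual $H^{-1}(D)$ carries the dual Hilbert norm, and $\langle\cdot\,;\cdot\rangle$ is the duality pairing. Averages are denoted by $\fint$, and $\Phi^\eps(D):=\{z\in\Phi:\eps z\in D\}$.

\subsection{Main result}
We first recall the corrector of \cite{G}. For $z\in\Phi^\eps(D)$ let
\begin{equation}\label{def.R}
R_z:=\frac\eps4\min\bigl(\{1\}\cup\{|z-w|:w\in\Phi^\eps(D),\ w\neq z\}\bigr),
\qquad B^z:=B_{R_z}(\eps z).
\end{equation}
The balls $B^z$ are pairwise disjoint. Given a parameter $\delta\geq0$, we call $z\in\Phi^\eps(D)$, and its hole, \emph{good} if
\begin{equation}\label{def.good}
a_z\leq\eps^{1+\delta}\qquad\text{and}\qquad 2\sqrt d\,a_z\leq R_z,
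\end{equation}
and \emph{bad} otherwise. In the ball $B^z$ of a good point we set
\begin{equation}\label{def.W}
W_\eps(x):=
\begin{cases}
0&\text{if }|x-\eps z|\leq a_z,\\[1mm]
\dfrac{a_z^{2-d}-|x-\eps z|^{2-d}}{a_z^{2-d}-R_z^{2-d}}&\text{if }a_z<|x-\eps z|<R_z,
\end{cases}
\end{equation}
and we set $W_\eps:=1$ in the rest of $\R^d$. Thus $W_\eps$ is Lipschitz, and it is harmonic in each annulus.

\begin{thm}\label{t.main}
Assume (i)--(iii). Let $\|f\|_{L^\infty(D)}\leq1$, $\eps\in(0,1]$ and $\delta\in[0,\frac2{d-2}]$. There is a constant $C=C(d,D,\lambda)$ such that the solutions of \eqref{P.eps} and \eqref{P.hom} satisfy
\begin{equation}\label{main}
\E\bigl[\|u_\eps-W_\eps u\|_{H^1_0(D)}^2\bigr]\leq C\Bigl(\eps^2+\eps^{(\frac2{d-2}-\delta)\beta}\Bigr).
\end{equation}
In particular, for both lattice and Poisson centres and for every $d\geq3$:
\begin{itemize}
\item[(a)] estimate \eqref{rate.G} holds for the value of $\delta$ chosen in \cite{G}, namely
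\begin{equation}\label{delta.G}
\delta=\begin{cases}
\frac4{d^2-4}&\text{if }\beta\leq d-2,\\
\frac2{d-2}-\frac{2d}{(d+2)\beta}&\text{if }\beta>d-2;
\end{cases}
\end{equation}
\item[(b)] for $\delta=0$, the left-hand side of \eqref{rate.G} is at most $C\eps^{\min\{1,\frac\beta{d-2}\}}$.
\end{itemize}
\end{thm}

\begin{rem}
Part (a) contains both cases of \cite[Theorem 2.1]{G}.\footnote{The factor $|\log\eps|$ in \cite{G} vanishes at $\eps=1$, so that bound is understood for small $\eps$, say $\eps\leq\frac12$. For $\eps>1$, estimate \eqref{rate.G} is trivial because its left-hand side is $\lesssim1$. Indeed, $\|\nabla u_\eps\|_{L^2}\lesssim1$ and $\E[\#\Phi^\eps(D)]\lesssim1$, and an annulus in \eqref{def.W} meets $D$ only if $a_z\leq\diam D$. Now use \eqref{m.bounds} and \eqref{u.bounds}.} The Poisson case is printed there with the symbol $\tilde W_\eps$, which later in that paper denotes a slight modification of $W_\eps$. Remark \ref{r.tilde} shows that (a) also holds for this modification. When $\beta\geq d-2$, part (b) gives the same rate $\eps$ as in the periodic case \cite{KM}.
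\end{rem}

\subsection{Ideas of the proof}\label{sub.ideas}
As in \cite{KM,G}, an energy estimate reduces the problem to a bound in $H^{-1}(D)$ for $\mu_\eps-C_0$, where $\mu_\eps$ is the flux of $W_\eps$ through the spheres $\partial B^z$. We also keep from \cite{GHV,G} the principle that bad holes are negligible because their total capacity is small. The simplification comes from two changes.

\smallskip

The first concerns the bad holes. In \cite{GHV,G} one builds a test function that vanishes on all the holes, and for this the good holes must be kept away from the bad ones. We instead solve the Poisson problem with the good holes only. The solution $v$ is bounded by the maximum principle, and $u_\eps$ is its orthogonal projection onto $H^1_0(D^\eps)$. A classical cut-off identity, the one behind Caccioppoli's inequality, then bounds the energy of $v-u_\eps$ by the capacity of the bad holes, wherever they lie. The variational characterization of $u_\eps$ is also central in \cite{HJ}.

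\smallskip

The second concerns $\mu_\eps$. In \cite{G}, following \cite{KV,KM}, this measure is replaced by its averages on cubes, whose fluctuations are then estimated in $L^2$. On cubes of side $\eps$ these fluctuations are of order one. This forces the use of cubes of side $k\eps$, at the price of an error $k\eps+k^{-d/2}$. We estimate the fluctuations directly in the Hilbert space $H^{-1}(D)$, where the variances of independent terms add up. The indicator of a cube of side $\eps$ has squared norm $\lesssim\eps^{d+2}$ and there are about $\eps^{-d}$ cubes, so the total is $\eps^2$. Hence cubes of side $\eps$ suffice. Spheres may cross the faces of these cubes, because our comparison of a spherical average with a cube average (Lemma \ref{l.sphere}) allows it. For $d=3$, essentially the same comparison appears in \cite[Section 2]{HH}. Sums of independent random fields also describe the fluctuations in \cite{FOT,HJ}.

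\section{Proof of Theorem \ref{t.main}}\label{s.proof}

We fix $\eps$, $\delta$ and $f$ as in the theorem and abbreviate
\[
T:=\eps^{\delta-\frac2{d-2}}\geq1,\qquad\theta:=\eps^2+T^{-\beta}.
\]
The first condition in \eqref{def.good} reads $\rho_z\leq T$, and the right-hand side of \eqref{main} is $C\theta$. Note that $\eps^2\leq\theta\leq2$.

\subsection{Quenched estimates for the homogenization error}
In this subsection the realization of the holes is fixed. We define
\[
m_z:=\begin{cases}\dfrac{c_d}{a_z^{2-d}-R_z^{2-d}}&\text{if $z$ is good},\\[2mm] 0&\text{if $z$ is bad},\end{cases}
\qquad\qquad
\langle\mu_\eps;\psi\rangle:=\sum_{z\in\Phi^\eps(D)}m_z\fint_{\partial B^z}\psi .
\]
By \eqref{def.W} and an integration by parts in each annulus,
\begin{equation}\label{flux}
\int_{B^z}|\nabla W_\eps|^2=m_z,\qquad\quad
\int\nabla W_\eps\cdot\nabla\psi=\langle\mu_\eps;\psi\rangle
\end{equation}
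for every $z\in\Phi^\eps(D)$ and every $\psi\in H^1(\R^d)$ that vanishes on the good holes. If $z$ is good, then $(a_z/R_z)^{d-2}\leq\frac12$, and so
\begin{equation}\label{m.bounds}
m_z\leq2c_da_z^{d-2},\qquad
0\leq m_z-c_da_z^{d-2}=m_z\Bigl(\frac{a_z}{R_z}\Bigr)^{d-2}\leq2c_d\,a_z^{2(d-2)}R_z^{2-d}.
\end{equation}

We need two standard facts. First, if $U\subseteq D$ is open, $c\geq0$ is constant and $v\in H^1_0(U)$ solves $-\Delta v+cv=f$, then
\begin{equation}\label{max}
\|v\|_{L^\infty}\leq\frac{(\diam D)^2}{2d}.
\end{equation}
This is the weak maximum principle, applied with the barrier $\frac1{2d}((\diam D)^2-|x-x_0|^2)$, $x_0\in D$. Second, if $w\in H^1_0(D)$ and $\Delta w\in L^p(D)$ with $2\leq p<\infty$, then $\|w\|_{W^{2,p}(D)}\leq C(p,D)\|\Delta w\|_{L^p(D)}$; see \cite[Theorem 9.15 and Lemma 9.17]{GT}. Since $\Delta u=C_0u-f$, these two facts with $p=2d$ and Morrey's embedding give
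\begin{equation}\label{u.bounds}
\|u\|_{W^{1,\infty}(\R^d)}+\|\Delta u\|_{L^\infty(D)}\lesssim1 .
\end{equation}
In particular, multiplication by $u$ is bounded on $H^1_0(D)$, and by duality on $H^{-1}(D)$.

\begin{lem}\label{l.quenched}
For every realization of the holes,
\[
\|u_\eps-W_\eps u\|_{H^1_0(D)}^2\lesssim
\|u(\mu_\eps-C_0)\|_{H^{-1}(D)}^2+\eps^2\sum_{z\ \mathrm{good}}m_z+\sum_{z\ \mathrm{bad}}a_z^{d-2}.
\]
\end{lem}

\begin{proof}
Let $U$ be the set $D$ with only the good holes removed, and let $v\in H^1_0(U)$ solve $-\Delta v=f$ in $U$. We estimate $u_\eps-v$ and $v-W_\eps u$ separately.

\smallskip

\emph{Step 1: the bad holes.} For each bad $z$ let
\[
\eta_z(x):=\min\Bigl\{1,\Bigl(2-\frac{|x-\eps z|}{a_z\wedge1}\Bigr)_+\Bigr\}.
\]
Let $\eta$ be the maximum of these functions, or $0$ if there are none. Then $\eta$ is Lipschitz, it equals $1$ on every bad hole, and
\[
\|\eta\|_{H^1(\R^d)}^2\leq\sum_{z\ \mathrm{bad}}\|\eta_z\|_{H^1(\R^d)}^2\lesssim\sum_{z\ \mathrm{bad}}a_z^{d-2}.
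\]
By the two equations, $v-u_\eps$ is orthogonal to $H^1_0(D^\eps)$. So $u_\eps$ is the element of this space closest to $v$. We compare it with $(1-\eta)v\in H^1_0(D^\eps)$, and then test the equation for $v$ with $\eta^2v$:
\[
\int|\nabla(v-u_\eps)|^2\leq\int|\nabla(\eta v)|^2
=\int v^2|\nabla\eta|^2+\int\nabla v\cdot\nabla(\eta^2v)
=\int v^2|\nabla\eta|^2+\int_D f\eta^2v .
\]
By \eqref{max}, the right-hand side is $\lesssim\|\eta\|_{H^1(\R^d)}^2\lesssim\sum_{z\ \mathrm{bad}}a_z^{d-2}$.

\smallskip

\emph{Step 2: the good holes.} This is the computation of \cite{KM}. Put $V:=1-W_\eps$ and
\[
\varphi:=v-W_\eps u=(v-u)+Vu .
\]
Since $W_\eps$ vanishes on the good holes, $\varphi\in H^1_0(U)$. Testing the equations for $v$ and $u$ with $\varphi$ gives $\int\nabla(v-u)\cdot\nabla\varphi=C_0\int u\varphi$. By the product rule,
\[
\nabla(Vu)\cdot\nabla\varphi=\nabla V\cdot\nabla(u\varphi)+2V\nabla u\cdot\nabla\varphi-\nabla u\cdot\nabla(V\varphi).
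\]
We integrate this identity, using \eqref{flux} for the first term and integrating the last one by parts. The result is
\[
\int|\nabla\varphi|^2=\langle C_0-\mu_\eps;u\varphi\rangle+\int_DV\,(2\nabla u\cdot\nabla\varphi+\varphi\,\Delta u).
\]
By \eqref{u.bounds} and Poincar\'e's inequality in $D$, it follows that
\[
\|\nabla\varphi\|_{L^2}\lesssim\|u(\mu_\eps-C_0)\|_{H^{-1}(D)}+\|V\|_{L^2}.
\]
Finally, $V$ vanishes outside the balls $B^z$, whose radii are at most $\eps$. Poincar\'e's inequality in each ball and \eqref{flux} give $\|V\|_{L^2}^2\lesssim\eps^2\sum_{z\ \mathrm{good}}m_z$.
\end{proof}

\subsection{Annealed estimates (Proof of Theorem \ref{t.main})}
For $j\in\Z^d$ let
\begin{equation}\label{cubes}
Q_j:=\eps j+\eps[-\tfrac12,\tfrac12)^d,\qquad
Q_j^*:=\eps j+\eps[-\tfrac32,\tfrac32)^d,\qquad
\Phi_j:=\{z\in\Phi^\eps(D):\eps z\in Q_j\}.
\end{equation}
All sums over $j$ or $k$ run over the cubes that meet $D$. There are $\lesssim\eps^{-d}$ of them. To each cube we attach the random variables
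\[
M_j:=\sum_{z\in\Phi_j}m_z,\qquad
X_j:=\sum_{z\in\Phi_j}m_zR_z^{1-\frac d2},\qquad
Z_j:=\sum_{z\in\Phi_j}\bigl|m_z-c_da_z^{d-2}\bigr| .
\]
We have $\E[\#\Phi_j]\leq\lambda$, with equality if $Q_j\subseteq D$. Hence, by (ii) and \eqref{m.bounds},
\begin{equation}\label{means}
\E[M_j]\leq2C_0\eps^d\quad\text{for all }j,\qquad\quad
\bigl|\E[M_j]-C_0\eps^d\bigr|\leq\E[Z_j]\quad\text{if }Q_j\subseteq D.
\end{equation}
The theorem follows from Lemma \ref{l.quenched} and the next estimate, which involves a single cube.

\begin{lem}\label{l.cube}
For every $j$ we have $\E[X_j^2]+\E[Z_j]\lesssim\eps^d\theta$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
For a bad point $m_z=0$, so $c_d\sum_{z\ \mathrm{bad}}a_z^{d-2}\leq\sum_jZ_j$. Also $\sum_{z\ \mathrm{good}}m_z=\sum_jM_j$. By Lemma \ref{l.cube} and \eqref{means}, the last two terms in Lemma \ref{l.quenched} therefore have expectation $\lesssim\theta$.

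For the first term we introduce the piecewise constant function
\[
\kappa:=\sum_jM_je_j,\qquad e_j:=\eps^{-d}\1_{Q_j}.
\]
By \eqref{u.bounds} and the triangle inequality,
\begin{equation}\label{split}
\|u(\mu_\eps-C_0)\|_{H^{-1}(D)}\lesssim
\|\mu_\eps-\kappa\|_{H^{-1}(D)}+\|\kappa-\E[\kappa]\|_{H^{-1}(D)}+\|u(\E[\kappa]-C_0)\|_{L^\infty(D)}.
\end{equation}
We show that each of the three terms has second moment $\lesssim\theta$.

\smallskip

\emph{From spheres to cubes.} Let $\psi\in H^1_0(D)$. By Lemma \ref{l.sphere},
\[
|\langle\mu_\eps-\kappa;\psi\rangle|
\leq\sum_j\sum_{z\in\Phi_j}m_z\Bigl|\fint_{\partial B^z}\psi-\fint_{Q_j}\psi\Bigr|
\lesssim\sum_jX_j\|\nabla\psi\|_{L^2(Q_j^*)}.
\]
Each point lies in at most $3^d$ of the cubes $Q_j^*$. The Cauchy--Schwarz inequality and Lemma \ref{l.cube} thus give
\[
\E\bigl[\|\mu_\eps-\kappa\|_{H^{-1}(D)}^2\bigr]\lesssim\sum_j\E[X_j^2]\lesssim\theta .
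\]

\emph{The fluctuation.} By \eqref{def.R}, $M_j$ depends only on the marked points with $\eps z\in Q_j^*$. Hence $M_j$ and $M_k$ are independent when $Q_j^*\cap Q_k^*=\emptyset$. For a given $j$, this excludes at most $5^d$ indices $k$. The H\"older and Sobolev inequalities yield
\[
\Bigl|\fint_{Q_j}\psi\Bigr|\leq\eps^{1-\frac d2}\|\psi\|_{L^{\frac{2d}{d-2}}}\lesssim\eps^{1-\frac d2}\|\nabla\psi\|_{L^2},
\qquad\text{that is,}\qquad\|e_j\|_{H^{-1}(D)}\lesssim\eps^{1-\frac d2}.
\]
Moreover $\eps^{1-\frac d2}M_j\leq X_j$, because $R_z\leq\eps$. Expanding the square, we obtain
\[
\E\bigl[\|\kappa-\E[\kappa]\|_{H^{-1}(D)}^2\bigr]
=\sum_{j,k}\Cov(M_j,M_k)\,(e_j,e_k)_{H^{-1}(D)}
\lesssim\eps^{2-d}\sum_j\E[M_j^2]\leq\sum_j\E[X_j^2]\lesssim\theta .
\]

\emph{The mean.} On a cube $Q_j\subseteq D$, \eqref{means} and Lemma \ref{l.cube} give $|\E[\kappa]-C_0|\lesssim\theta$. Any other cube contains a point outside $D$, where $u$ vanishes. On such a cube $|u|\lesssim\eps$ by \eqref{u.bounds}, and $|\E[\kappa]-C_0|\leq C_0$ by \eqref{means}. So the square of the last term in \eqref{split} is $\lesssim\theta^2+\eps^2\lesssim\theta$.

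\smallskip

This proves \eqref{main}. For $\delta$ as in \eqref{delta.G} we have
\[
\Bigl(\frac2{d-2}-\delta\Bigr)\beta=\frac{2d}{d^2-4}\min\{\beta,d-2\}<2,
\]
which gives (a). Part (b) is \eqref{main} with $\delta=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.cube}]
Let
\[
q_z:=a_z^{d-2}\1_{\rho_z\leq T},\qquad Y_j:=\sum_{z\in\Phi_j}q_zR_z^{1-\frac d2}.
\]
By \eqref{m.bounds} we have $X_j\leq2c_dY_j$. We also claim that, for every $z\in\Phi^\eps(D)$,
\[
\bigl|m_z-c_da_z^{d-2}\bigr|\lesssim q_z^2R_z^{2-d}+a_z^{d-2}\1_{\rho_z>T}.
\]
For good $z$ this is \eqref{m.bounds}, and for $\rho_z>T$ it is clear. In the remaining case $m_z=0$ and $R_z<2\sqrt d\,a_z$, so that $a_z^{d-2}\lesssim a_z^{2(d-2)}R_z^{2-d}=q_z^2R_z^{2-d}$. Summing the claim over $\Phi_j$ and using (iii), we get
\[
\E[Z_j]\lesssim\E[Y_j^2]+\eps^d\,\E[\rho^{d-2}\1_{\rho>T}]\leq\E[Y_j^2]+\eps^dT^{-\beta}.
\]

It remains to bound $\E[Y_j^2]$. The radii $R_z$ depend only on $\Phi$. For all $z,w$, conditions (ii) and (iii) and the Cauchy--Schwarz inequality give
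\[
\E[q_zq_w\,|\,\Phi]\leq\eps^{2d}\,\E[\rho^{2(d-2)}\1_{\rho\leq T}]\leq\eps^{2d}\,T^{(d-2-\beta)_+}.
\]
Therefore, by Lemma \ref{l.neighbour},
\begin{equation}\label{Y}
\E[Y_j^2]\leq\eps^{2d}\,T^{(d-2-\beta)_+}\,\E\Bigl[\Bigl(\sum_{z\in\Phi_j}R_z^{1-\frac d2}\Bigr)^2\Bigr]
\lesssim\eps^{d+2}\,T^{(d-2-\beta)_+}.
\end{equation}
If $\beta\geq d-2$, the right-hand side equals $\eps^d\eps^2$. Otherwise it is at most $\eps^dT^{-\beta}$, because $\eps^2T^{d-2}=\eps^{(d-2)\delta}\leq1$. In both cases $\E[Y_j^2]\lesssim\eps^d\theta$.
\end{proof}

\begin{rem}[The modified corrector]\label{r.tilde}
Let $d=3$ and let $\delta$ be as in \eqref{delta.G}, so that $\delta\geq\frac45$. The function $\tilde W_\eps$ of \cite[Section 4]{G} is given by \eqref{def.W}, with the same good points, but with outer radii $\tilde R_z$ that satisfy
\[
R_z\wedge\eps^{\frac65}\leq\tilde R_z\leq R_z .
\]
We check that part (a) of Theorem \ref{t.main} holds for any such radii. If $\eps>\frac14$, then $\tilde R_z=R_z$, so let $\eps\leq\frac14$. For good $z$ we have $a_z\leq\eps^{9/5}\leq\frac12\eps^{6/5}$, and hence $\tilde R_z\geq2a_z$. Also $\tilde R_z\geq\eps^{1/5}R_z$. The function $W_\eps$ is harmonic in its annulus, and $\tilde W_\eps-W_\eps$ vanishes on the boundary of that annulus. Writing $\tilde m_z$ for the energy of $\tilde W_\eps$ in $B^z$ and arguing as in \eqref{m.bounds}, we find
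\[
\int_{B^z}|\nabla(\tilde W_\eps-W_\eps)|^2=\tilde m_z-m_z\leq\tilde m_z-c_3a_z\leq2c_3\frac{a_z^2}{\tilde R_z}\lesssim\eps^{-\frac15}\frac{q_z^2}{R_z}.
\]
We sum over $z$ and use \eqref{u.bounds}, Poincar\'e's inequality in each $B^z$, and \eqref{Y}. Since $T=\eps^{-6/5}$ for $\beta\leq1$,
\[
\E\bigl[\|(\tilde W_\eps-W_\eps)u\|_{H^1_0(D)}^2\bigr]\lesssim\eps^{-\frac15}\sum_j\E[Y_j^2]\lesssim\eps^{\frac95}\,T^{(1-\beta)_+}=\eps^{\frac35+\frac65\min\{\beta,1\}}.
\]
This is smaller, by a factor $\eps^{3/5}$, than the square of the rate in \eqref{rate.G}.
\end{rem}

\section{Auxiliary results}\label{s.aux}

We keep the notation \eqref{cubes}. The first lemma is deterministic. The second is the only estimate whose proof distinguishes between lattice and Poisson centres.

\begin{lem}\label{l.sphere}
Let $x\in Q_j$, $0<R\leq\frac\eps4$ and $\psi\in H^1(\R^d)$. Then
\[
\Bigl|\fint_{\partial B_R(x)}\psi-\fint_{Q_j}\psi\Bigr|\lesssim R^{1-\frac d2}\|\nabla\psi\|_{L^2(Q_j^*)}.
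\]
\end{lem}

\begin{lem}\label{l.neighbour}
For every $j$ we have $\E\bigl[\bigl(\sum_{z\in\Phi_j}R_z^{1-\frac d2}\bigr)^2\bigr]\lesssim\eps^{2-d}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l.sphere}]
Let $g:=\psi-\fint_{Q_j}\psi$ and $p:=\frac{2d}{d-2}$, and note that $B_R(x)\subseteq Q_j^*$. The rescaled trace inequality on the ball and H\"older's inequality give
\[
\fint_{\partial B_R(x)}|g|\lesssim\fint_{B_R(x)}|g|+R\fint_{B_R(x)}|\nabla g|
\lesssim R^{1-\frac d2}\bigl(\|g\|_{L^p(Q_j^*)}+\|\nabla g\|_{L^2(Q_j^*)}\bigr).
\]
Since $g$ has mean zero on $Q_j$, the Sobolev--Poincar\'e inequality yields $\|g\|_{L^p(Q_j^*)}\lesssim\|\nabla g\|_{L^2(Q_j^*)}$. Its constant does not depend on $\eps$, by scale invariance.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.neighbour}]
On the lattice, $\#\Phi_j\leq1$ and $R_z=\frac\eps4$, so there is nothing to prove. In the Poisson case let $P:=\{w\in\Phi:\eps w\in Q_j^*\}$ and $N:=\#P$. If $z\in\Phi_j$, then $P$ contains every point of $\Phi$ at distance less than $1$ from $z$. Hence, by \eqref{def.R},
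\[
R_z^{2-d}\lesssim\eps^{2-d}\Bigl(1+\sum_{w\in P\setminus\{z\}}|z-w|^{2-d}\Bigr),
\]
and by the Cauchy--Schwarz inequality
\[
\Bigl(\sum_{z\in\Phi_j}R_z^{1-\frac d2}\Bigr)^2\leq N\sum_{z\in\Phi_j}R_z^{2-d}
\lesssim\eps^{2-d}\Bigl(N^2+N\sum_{z,w\in P,\ z\neq w}|z-w|^{2-d}\Bigr).
\]
Given $N$, the points of $P$ are independent and uniformly distributed in a cube of side $3$. Since $|x|^{2-d}$ is locally integrable in $\R^d$, the conditional expectation of the right-hand side is $\lesssim\eps^{2-d}N^3$. Finally, $N$ is a Poisson variable with mean $3^d\lambda$, so $\E[N^3]\lesssim1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93 (French original 1982).

\bibitem{FOT} R.~Figari, E.~Orlandi and S.~Teta, \emph{The Laplacian in regions with many small obstacles: fluctuations around the limit operator}, J. Statist. Phys. 41 (1985), 465--487.

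\bibitem{GV} D.~G\'erard-Varet, \emph{A simple justification of effective models for conducting or fluid media with dilute spherical inclusions}, arXiv:1909.11931.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{G} A.~Giunti, \emph{Convergence rates for the homogenization of the Poisson problem in randomly perforated domains}, arXiv:2007.13386 (2020).

\bibitem{GHV} A.~Giunti, R.~H\"ofer and J.~J.~L. Vel\'azquez, \emph{Homogenization for the Poisson equation in randomly perforated domains under minimal assumptions on the size of the holes}, Comm. Partial Differential Equations 43 (2018), 1377--1412.

\bibitem{HH} R.~M. H\"ofer and E.~H\"ubner-Rosenau, \emph{Homogenization of the Navier--Stokes equations in a randomly perforated domain in the inviscid limit}, arXiv:2604.14792.

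\bibitem{HJ} R.~M. H\"ofer and J.~Jansen, \emph{Convergence rates and fluctuations for the Stokes--Brinkman equations as homogenization limit in perforated domains}, arXiv:2004.04111.

\bibitem{KM} H.~Kacimi and F.~Murat, \emph{Estimation de l'erreur dans des probl\`emes de Dirichlet o\`u appara\^it un terme \'etrange}, in: Partial Differential Equations and the Calculus of Variations, Vol.~II, Birkh\"auser, 1989, 661--696.

\bibitem{KV} R.~V. Kohn and M.~Vogelius, \emph{A new model for thin plates with rapidly varying thickness. II: A convergence proof}, Quart. Appl. Math. 43 (1985), 1--22.

\bibitem{MK} V.~A. Marchenko and E.~Ya. Khruslov, \emph{Homogenization of Partial Differential Equations}, Birkh\"auser, 2006.

\bibitem{PV} G.~C. Papanicolaou and S.~R.~S. Varadhan, \emph{Diffusion in regions with many small holes}, in: Stochastic Differential Systems, Lecture Notes in Control and Information Sciences 25, Springer, 1980, 190--206.

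\bibitem{S} N.~Sato, \emph{Homogenization for the Poisson equation in domains perforated by random closed sets}, arXiv:2602.19579.

\bibitem{SZZ} L.~Scardia, K.~Zemas and C.~I. Zeppieri, \emph{Homogenisation of nonlinear Dirichlet problems in randomly perforated domains under minimal assumptions on the size of perforations}, cvgmt preprint 6156.

\end{thebibliography}

\end{document}
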